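\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\usepackage{tikz}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{problem}[theorem]{\bf Problem}

\begin{document}

\title{Maximum degree and long cycles in prisms over 3-connected planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ is prism-hamiltonian if its prism $G\Box K_2$ has a Hamilton cycle. \v Spacapan found 3-connected planar graphs that are not prism-hamiltonian, and Ikegami, Maezawa and Zamfirescu found such graphs of maximum degree 37.

We construct such graphs of maximum degree 7, and we prove that none has maximum degree at most 4. We also show that the shortness coefficient of prisms over 3-connected planar graphs lies between $7/8$ and $23/24$.
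\end{abstract}

\noindent
{\bf Key words}: Hamiltonian cycle, planar graph, prism, shortness coefficient

\bigskip\noindent
{\bf AMS subject classification (2010)}: 05C10, 05C38, 05C45

\section{Introduction}

By a theorem of Tutte \cite{tutte}, 4-connected planar graphs are hamiltonian. For 3-connected planar graphs this fails badly: Moon and Moser \cite{moon} showed that a longest cycle may cover a vanishing proportion of the vertices. Weaker spanning structures do exist. Barnette \cite{barnette} found a spanning tree of maximum degree at most 3 in every such graph, and Gao and Richter \cite{gao} found a spanning closed walk that visits no vertex more than twice.

A graph $G$ is {\em prism-hamiltonian} if the Cartesian product $G\Box K_2$, called the {\em prism} over $G$, is hamiltonian. This property is weaker than having a Hamilton path and stronger than having a walk as above. The conjecture that all 3-connected planar graphs have it is attributed to Rosenfeld and Barnette, see \cite{rb} and \cite{kaiser}. It holds for cubic graphs, even without planarity \cite{paulraja,cada}, for triangulations and bipartite graphs \cite{bieb}, and for graphs of minimum degree at least 4 \cite{sp2}.

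\v Spacapan \cite{sp1} disproved the conjecture. His counterexamples have two vertices whose degree is linear in the order of the graph. Ikegami, Maezawa and Zamfirescu \cite{imz} adapted the construction and obtained infinitely many counterexamples of girth 4 and maximum degree 37 (the bound is quoted as 36 in \cite{sp2}). They also proved that the shortness coefficient of prisms over 3-connected planar graphs is at most $59/60$. Here the {\em shortness coefficient} of a class of graphs is the limit inferior, over the class, of the length of a longest cycle divided by the order. To our knowledge these are the best bounds so far. Related constructions appear in \cite{lo}.

In this paper we prove the following.
\begin{itemize}
\item There are infinitely many triangle-free counterexamples of maximum degree 7 (Theorem \ref{seven}).
\item There is no counterexample of maximum degree at most 4 (Theorem \ref{four}).
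\item The shortness coefficient is at most $23/24$ and at least $7/8$ (Theorems \ref{upper} and \ref{lower}). In particular, these prisms always have cycles of linear length.
\end{itemize}
So the least maximum degree of a counterexample is 5, 6 or 7. We have not been able to decide which.

Our counterexamples combine the odd cycle obstruction of \cite{sp1} with the classical count of faces against vertices in a triangulation, as used in \cite{moon}. The lower bound $7/8$ comes from a refinement of the induction of Gao and Richter \cite{gao}. The result for maximum degree 4 uses Tutte cycles, together with a way of changing their parity.

\section{The counterexamples}

All graphs are finite and simple. Let $V(K_2)=\{a,b\}$. The vertices $(x,a)$ and $(x,b)$ of a prism lie {\em over} $x$. They form the {\em fibre} of $x$, and the edge between them is the {\em vertical edge} at $x$.

A {\em patch} is a plane graph with three pairwise nonadjacent {\em terminals} $s,v,w$ on its outer face, such that
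\begin{itemize}
\item[(i)] the remaining vertices, called the {\em interior}, induce a nonempty connected graph, and
\item[(ii)] adding the triangle $svw$ as the outer cycle gives a 3-connected plane graph.
\end{itemize}
We use four kinds of patches. The {\em claw} has one interior vertex. In the {\em octahedral patch} the interior is an octahedron, one face of which is joined to the terminals by a matching.

For $m\geq 1$, the patch $J_m$ consists of the 5-cycles $t_{i-1}p_iq_it_ir_i$ for $1\le i\le m$, where $t_0=s$, and a vertex $z$ adjacent to $t_m$, $v$ and $w$. In addition $v$ is adjacent to all $p_i$ and $q_i$, and $w$ is adjacent to all $r_i$. The interior of $J_m$ has $4m+1$ vertices.

The patch $J^*$ is obtained from $J_1$ by deleting $p_1$ and $q_1$, and adding a hexagon $t_1h_1h_2h_3h_4h_5$, a vertex $g$ adjacent to $h_1,h_3,h_5$, and the edges $vh_2$ and $sh_4$. It is triangle-free, and each of its terminals has degree 2.

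The last two patches are shown in Fig.~\ref{fig}. Condition (ii) can be read off the figure: after the triangle is added, any two faces share at most one vertex, or exactly one edge with its endvertices.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.95,every node/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4.6mm,font=\scriptsize}]
\node (s) at (0,0) {$s$};
\node (p1) at (0.6,0.8) {$p_1$};
\node (q1) at (1.5,0.8) {$q_1$};
\node (t1) at (2,0) {$t_1$};
\node (r1) at (1,-0.7) {$r_1$};
\node (p2) at (2.6,0.8) {$p_2$};
\node (q2) at (3.4,0.8) {$q_2$};
\node (t2) at (4,0) {$t_2$};
\node (r2) at (3,-0.7) {$r_2$};
\node (z) at (5.1,0) {$z$};
\node (v) at (2.5,2.8) {$v$};
\node (w) at (2.5,-2) {$w$};
\draw (s)--(p1)--(q1)--(t1)--(p2)--(q2)--(t2)--(r2)--(t1)--(r1)--(s);
\draw (t2)--(z)--(v) (z)--(w)--(r1) (w)--(r2);
\draw (p1)--(v)--(q1) (p2)--(v)--(q2);
\begin{scope}[xshift=6.6cm]
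\node (S) at (0,0) {$s$};
\node (R) at (2.2,-0.9) {$r_1$};
\node (T) at (4,0) {$t_1$};
\node (Z) at (5.2,0) {$z$};
\node (W) at (3,-2) {$w$};
\node (V) at (3,2.8) {$v$};
\node (h1) at (3.6,1) {$h_1$};
\node (h2) at (2.8,1.7) {$h_2$};
\node (h3) at (1.9,1.25) {$h_3$};
\node (h4) at (1.3,0.4) {$h_4$};
\node (h5) at (2.5,0) {$h_5$};
\node (g) at (2.7,0.8) {$g$};
\draw (T)--(h1)--(h2)--(h3)--(h4)--(h5)--(T);
\draw (h1)--(g)--(h3) (g)--(h5);
\draw (h4)--(S)--(R)--(T)--(Z)--(V)--(h2) (Z)--(W)--(R);
\end{scope}
\end{tikzpicture}
\caption{The patches $J_2$ and $J^*$.}\label{fig}
\end{center}
\end{figure}

The first lemma is a version of \cite[Lemma 2.1]{sp1}.

\begin{lemma}\label{turn}
Let $K=J_m$, or let $K=J^*$ and $m=1$. Every cycle of $(K-\{v,w\})\Box K_2$ that contains the vertical edge at $s$ misses at least $m$ vertices of this graph.
\end{lemma}

\proof Put $L_i=\{p_i,q_i\}$ if $K=J_m$, and $L_1=\{g,h_1,\ldots,h_5\}$ if $K=J^*$. In both cases $L_i\cup\{t_{i-1},t_i\}$ induces a connected bipartite graph in which $t_{i-1}$ and $t_i$ have different colours. Let $D$ be the cycle. We say that a vertex is {\em beyond} $t_i$ if it lies over the component of $K-\{v,w,t_i\}$ containing $z$.

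Suppose that $D$ has a vertex beyond $t_i$, where $i\geq 1$. The fibres of $t_1,\ldots,t_i$ are separators of size 2, and $D$ uses the vertical edge at $t_0$. Hence the vertices of $D$ over $L_i\cup\{r_i\}$ are the inner vertices of two disjoint paths from the fibre of $t_{i-1}$ to the fibre of $t_i$.

Assume that these paths cover all vertices over $L_i\cup\{r_i\}$. No edge joins $r_i$ to $L_i$, so one path is, say, $(t_{i-1},a),(r_i,a),(r_i,b),(t_i,b)$. The other joins $(t_{i-1},b)$ to $(t_i,a)$ and has $2|L_i|$ inner vertices, so its length is odd. But it lies in the bipartite prism over $L_i\cup\{t_{i-1},t_i\}$, where its endvertices have the same colour. This contradiction shows that $D$ misses a vertex over $L_i\cup\{r_i\}$.

If $D$ has a vertex beyond $t_m$, we are done. Otherwise let $i\geq 1$ be least such that $D$ has no vertex beyond $t_i$. Then $D$ misses at least $(i-1)+2(4(m-i)+1)\geq m$ vertices. \qed

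Let $T$ be a plane triangulation with at least four vertices. A {\em filling} of $T$ is obtained by placing a patch in every face, identifying its terminals with the three vertices of the face, and deleting all edges of $T$.

\begin{lemma}\label{conn}
Every filling $G$ of $T$ is a 3-connected planar graph.
\end{lemma}

\proof Planarity is clear. The graph $G\cup T$ is 3-connected, because it is glued from 3-connected graphs along triangles. It therefore suffices to show that the ends of each edge $pq$ of $T$ are joined by three internally disjoint paths in $G$. Let $pqr$ and $pqr'$ be the faces at $pq$. Two of the paths run through the patches in these faces. The third runs from $p$ to $r$ through the other face at $pr$, and then to $q$ through the other face at $qr$. \qed

Fix $m\geq 1$. A vertex $c$ of degree 3 in $T$ is {\em blocked} if each of the three faces at $c$ holds a copy of $J_m$ with $s=c$. When $m=1$ we also allow copies of $J^*$. Note that no patch belongs to two blocked vertices.

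\begin{lemma}\label{count}
Let $G$ be a filling of $T$ with $k$ blocked vertices, in which every patch has at least $m$ interior vertices. Then every cycle of $G\Box K_2$ misses at least $m(k-4)$ vertices.
\end{lemma}

\proof Let $N=|V(T)|$, so that there are $2N-4\geq 3k$ patches. Let $D$ be a cycle, and let $2N-\alpha$ be the number of its vertices over $V(T)$. If this number is at most one, then $D$ avoids the interiors of all patches but one, and the claim follows.

Otherwise these vertices cut $D$ into $2N-\alpha$ paths. Since $V(T)$ is independent in $G$, each path is either a vertical edge or a {\em visit} to a patch, that is, a path whose inner vertices lie over the interior of that patch. Suppose that $\beta$ of the paths are vertical edges, that $\gamma$ patches are visited more than once, and that $\mu$ patches are not visited. Then $2N-\alpha\geq \beta+(2N-4-\mu)+\gamma$, so
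$$\alpha+\beta+\gamma\leq 4+\mu.$$
Hence at least $k-4-\mu$ blocked vertices $c$ have the following properties: $D$ contains the fibre of $c$, it avoids the vertical edge at $c$, and it visits each patch at $c$ at most once.

For such a vertex $c$, the four edges of $D$ at its fibre belong to at most three visits. So one visit joins $(c,a)$ to $(c,b)$. Together with the vertical edge it forms a cycle as in Lemma \ref{turn}, and thus $D$ misses at least $m$ vertices over the interior of that patch. It also misses at least $m$ vertices over each of the $\mu$ unvisited interiors. \qed

Five blocked vertices are therefore enough for a counterexample. For instance, take the triangulation on five vertices and insert a vertex of degree 3 into five of its six faces. Filling the result with fifteen copies of $J_1$ and one claw gives a counterexample on 86 vertices.

\begin{theorem}\label{seven}
There are infinitely many triangle-free 3-connected planar graphs of maximum degree 7 that are not prism-hamiltonian.
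\end{theorem}

\proof Take a fullerene, that is, a 3-connected cubic plane graph whose faces are pentagons and hexagons. There are fullerenes with arbitrarily many hexagons \cite{gm}. A hexagon meets at most six other faces, so in a large fullerene we can choose five disjoint hexagons.

Into every face that was not chosen, insert a vertex adjacent to all vertices of that face. Into each chosen hexagon $y_1\ldots y_6$ insert
\begin{itemize}
\item a triangle $d_1d_2d_3$, with $d_i$ adjacent to $y_{2i-1},y_{2i},y_{2i+1}$,
\item inside it a triangle $e_1e_2e_3$, with $e_i$ adjacent to $d_i$ and $d_{i+1}$,
\item inside it a vertex $c$ adjacent to $e_1,e_2,e_3$.
\end{itemize}
Indices are read cyclically. The result is a triangulation $T$. A vertex of the fullerene lies on at most one chosen hexagon, so its degree in $T$ is at most $3+2+1+1=7$. The vertices $d_i$, $e_i$ and $c$ have degrees 7, 5 and 3, and all remaining vertices have degree 5 or 6.

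Block the five vertices $c$ with copies of $J^*$, and put claws into all other faces. The filling $G$ is triangle-free. It is 3-connected and planar by Lemma \ref{conn}, and it is not prism-hamiltonian by Lemma \ref{count} with $m=1$. In $G$ each vertex $c$ has degree 6, each $e_i$ has degree $3+2\cdot 2=7$, and every other vertex of $T$ keeps its degree. Interior vertices of patches have degree at most 4. \qed

If we use octahedral patches in place of claws, the maximum degree is still 7, and the only cubic vertices are the eight in each copy of $J^*$. So there are arbitrarily large counterexamples with only 120 cubic vertices. By \cite{sp2}, cubic vertices cannot be avoided altogether.

\begin{theorem}\label{upper}
The shortness coefficient of prisms over 3-connected planar graphs is at most $23/24$.
\end{theorem}

\proof Take a triangulation with $m\geq 4$ vertices, insert a vertex of degree 3 into each of its $2m-4$ faces, and block all new vertices with copies of $J_m$. This fills every face. The prism over the filling has
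$$2\big(3m-4+(6m-12)(4m+1)\big)=48m^2+O(m)$$
vertices. By Lemma \ref{count}, each of its cycles misses at least $m(2m-8)$ of them. \qed

\section{Long cycles}

As in \cite{sp1}, a {\em good cactus} is a connected graph whose blocks are edges or cycles, and in which no vertex lies in more than two blocks. It is {\em even} if all its cycles are even. A vertex is {\em good} if it lies in at most one block. A single vertex is a {\em trivial} cactus.

For even cacti the next lemma is known, see \cite{bieb,ess,sp1}, and we use the same gluing argument.

\begin{lemma}\label{glue}
Let $F$ be a good cactus on $n\geq 2$ vertices in which every odd cycle has a good vertex. Then $F\Box K_2$ has a cycle that meets every fibre and misses at most $(n-1)/4$ vertices. If $F$ is even, then $F\Box K_2$ is hamiltonian.
\end{lemma}

\proof In each triangle, delete the edge opposite to a good vertex. This preserves the hypothesis, so we may assume that there are no triangles. The numbers $|V(B)|-1$ sum to $n-1$ over all blocks $B$, so $F$ has at most $(n-1)/4$ odd cycles.

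The prism over an edge or an even cycle has a Hamilton cycle that uses all vertical edges. The prism over an odd cycle has a cycle that uses one vertex over a chosen good vertex, and the vertical edges at all other vertices. Take such a cycle for each block. The two cycles at a cutvertex share exactly the vertical edge there. Deleting the shared edges merges all of them into one cycle. \qed

Vertices and edges on the outer face of a plane graph are called {\em outer}. A connected plane graph $H$ is {\em sound} if, for every set $S$ of at most two vertices, every component of $H-S$ contains an outer vertex of $H$. Every 3-connected plane graph is sound, and the 2-connected sound graphs are the circuit graphs of \cite{gao}.

Let $H'$ be a connected induced subgraph of a sound graph $H$, and suppose that every component of $H-V(H')$ contains an outer vertex of $H$. These components lie in the outer face of $H'$, so all their neighbours in $H'$ are outer in $H'$. A component of $H'-S$ without an outer vertex would thus be a component of $H-S$. Hence $H'$ is sound. We use this observation without further mention.

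We call $(H;x,y,z)$ a {\em tripod} if $H$ is sound, $x,y,z$ are outer vertices (not necessarily distinct), and for every vertex $c$, each component of $H-c$ contains one of $x,y,z$. Add to $H$ a vertex $\rho$ adjacent to $x$ and $y$, and a leaf $\zeta$ adjacent to $z$. A {\em cover} of the tripod is a spanning good cactus of this graph that contains all edges at $\rho$ and in which $\rho$ is good.

If $x\neq y$, then $\rho$ lies on a cycle of the cover, the {\em main cycle}. If $x=y$, then deleting $\rho$ and $\zeta$ leaves a spanning good cactus of $H$ in which $x$ and $z$ are good.

\begin{lemma}\label{tripod}
Every tripod has a cover in which each cycle contains a good vertex other than $\rho$.
\end{lemma}

\proof We use induction on $|V(H)|$. If $|V(H)|\leq 2$, the whole graph with $\rho$ and $\zeta$ is such a cover. Let $|V(H)|\geq 3$, and note that $x,y,z$ are then not all equal.

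{\em Case 1: $H$ has a cutvertex $c$.} Some component $D$ of $H-c$ contains exactly one of $x,y,z$, counted with multiplicity. By symmetry this is $z$ or $x$. Put $H_1=H[D\cup\{c\}]$ and $H_2=H-D$.

If $z\in D$, take covers of the tripods $(H_1;c,c,z)$ and $(H_2;x,y,c)$. Delete $\rho$ from the first and $\zeta$ from the second, and form their union.

If $x\in D$, take covers of the tripods $(H_1;x,c,c)$ and $(H_2;c,y,z)$. In the first, $c$ lies only in the main cycle and in the edge $c\zeta$. Delete $\zeta$ and the edge $\rho c$ from the first cover. Delete $\rho c$ from the second as well, unless $c=y$. The union is a cover, and its main cycle inherits a good vertex from the first cover.

\medskip
From now on $H$ is 2-connected. Let $C$ be its outer cycle, and let $x_1,x_2$ be the neighbours of $x$ on $C$. Since $H$ is sound,
\begin{equation}\label{ends}
\mbox{for every $c\neq x$, each component of $H-\{x,c\}$ contains $x_1$ or $x_2$.}
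\end{equation}

{\em Case 2: $x=y$.} By (\ref{ends}), $(H-x;x_1,x_2,z)$ is a tripod. In its cover rename $\rho$ as $x$, and attach a new leaf $\rho$ to $x$.

\medskip
In the remaining cases $x\neq y$, and we choose the notation so that $x_1\neq y$.

{\em Case 3: $x=z$.} By (\ref{ends}), $(H-x;x_1,y,x_2)$ is a tripod. In its cover subdivide $\rho x_1$ by $x$, and move the leaf $\zeta$ from $x_2$ to $x$.

{\em Case 4: $x\notin\{y,z\}$.} Let $D$ be a largest set that avoids $x_1,y,z$ and is a component of $H-\{x,c\}$ for some $c\neq x$. If there is no such set, let $D=\emptyset$. Put $H'=H-x-D$.

We claim that $(H';x_1,y,z)$ is a tripod. This is clear if $D=\emptyset$. Otherwise $x_2\in D$ by (\ref{ends}). Suppose that a component $E$ of $H'-c'$ avoids $x_1,y,z$. If $c\notin E$, then $E$ is a component of $H-\{x,c'\}$, contrary to (\ref{ends}). If $c\in E$, then $D\cup E$ contradicts the choice of $D$. This proves the claim.

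Suppose that $D\neq\emptyset$. Then $c$ lies on $C$, and $D$ meets $C$ in a path from $x_2$ to a neighbour $z'$ of $c$. We claim that $(H'';x,x,z')$ is a tripod, where $H''=H[D\cup\{x\}]$. The graph $H''-x$ is connected and contains $z'$. For $c'\in D$, a component of $H''-c'$ that avoids $x$ is a component of $H-\{c,c'\}$, so it contains a vertex of $C$. This vertex comes after $c'$ on the path $x,x_2,\ldots,z'$, and hence the component contains $z'$, as required.

Now take a cover of $(H';x_1,y,z)$ and subdivide $\rho x_1$ by $x$. If $D\neq\emptyset$, add a cover of $(H'';x,x,z')$ with its vertices $\rho$ and $\zeta$ removed. In Cases 3 and 4 the smaller cover already has a main cycle, because $x_1\neq y$, and a good vertex of that cycle stays good. \qed

The following variant is needed in the next section.

\begin{lemma}\label{tworoots}
Let $H$ be a 2-connected sound plane graph, $xy$ an outer edge and $z$ an outer vertex. Then $H$ has two disjoint good cacti covering $V(H)$, such that $x$ is a good vertex of one, $y$ is a good vertex of the other, and $z$ is good. If $z\in\{x,y\}$, the cactus containing $z$ can be chosen trivial.
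\end{lemma}

\proof By symmetry let $z\neq y$. We repeat Cases 3 and 4 above with $x_1=y$. The verification of the tripods did not use $x_1\neq y$. If $z=x$, take the vertex $x$ and the cactus given by $(H-x;y,y,x_2)$. Otherwise take the cacti given by $(H';y,y,z)$ and $(H'';x,x,z')$, where the second is trivial if $D=\emptyset$. \qed

\begin{theorem}\label{lower}
If $G$ is a 3-connected planar graph on $n$ vertices, then $G\Box K_2$ has a cycle of length at least $(7n+1)/4$ that meets every fibre. Hence the shortness coefficient of these prisms is at least $7/8$.
\end{theorem}

\proof For distinct outer vertices $x$ and $z$, $(G;x,x,z)$ is a tripod. By Lemma \ref{tripod}, $G$ has a spanning good cactus in which every cycle has a good vertex. Apply Lemma \ref{glue}. \qed

\section{Maximum degree four}

We need the Three Edge Lemma of Thomas and Yu \cite{ty} and Sanders \cite{sanders}.

\begin{theorem}\label{tel}
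Let $B$ be a 2-connected plane graph. Any set of at most three outer edges lies on a cycle $C$ such that every component of $B-V(C)$ has at most three neighbours on $C$, and at most two if it contains an outer vertex.
\end{theorem}

In this section $G$ is a 3-connected plane graph of maximum degree at most 4. We look for a spanning good even cactus, so we may assume that no edge of $G$ can be deleted without losing 3-connectivity. Consequently
\begin{equation}\label{minimal}
\mbox{the ends of an edge are not joined by three further internally disjoint paths.}
\end{equation}

A {\em decorated path} consists of a path $P$ and pairwise disjoint good even cacti. Each cactus meets $P$ in exactly one vertex, which is good in the cactus, and we say that the cactus is {\em attached} at this vertex. A vertex of $P$ is {\em free} if no nontrivial cactus is attached at it. A vertex outside $P$ is {\em free} if it is good in its cactus. The ends and the parity of a decorated path are those of $P$.

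A {\em piece} is a connected set $K\subseteq V(G)$ that has exactly three neighbours, each sending at most two edges to $K$, and that satisfies $K\cup N(K)\neq V(G)$. A piece is {\em tame} if the following hold for every labelling $u,v,w$ of its neighbours.
\begin{itemize}
\item[(a)] The graph $G[K\cup\{u,v\}]-uv$ has a spanning decorated path from $u$ to $v$ in which $u$ and $v$ are free. If this graph is not bipartite, it has such decorated paths of both parities.
\item[(b)] If $v$ or $w$ sends only one edge to $K$, then $G[K\cup\{u\}]$ has a spanning good even cactus in which $u$ is good.
\item[(c)] The graph $G[K\cup\{u,v\}]$ has two disjoint good even cacti covering its vertices, such that $u$ is a good vertex of one and $v$ is a good vertex of the other.
\end{itemize}
The interior of $J^*$ shows that the hypothesis in (b) is needed. We shall prove that all pieces are tame. The main step is the following lemma.

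\begin{lemma}\label{switch}
Let $O\subseteq V(G)$ be nonempty and connected, and let $P$ be a path of positive length in $G-O$, each end of which has a neighbour in $O$. Suppose that every component of $G-O-V(P)$ is a tame piece joined to $O$ by at most one edge, and that $k$ of these pieces are joined to $O$. Let $Z\subseteq V(P)$ be a set such that one of the following holds:
\begin{itemize}
\item[(i)] $Z=\emptyset$ and $k\leq 3$,
\item[(ii)] $|Z|=1$ and $k\leq 1$,
\item[(iii)] $Z$ consists of the ends of $P$, $P$ has length at least 2, and $k=0$.
\end{itemize}
Let $F=G-O$, where in case (iii) we also delete the edge joining the ends of $P$, if there is one. Suppose that each vertex of $Z$ has a neighbour in $O$ and is incident with at most one edge of $F-E(P)$.

Then $F$ has a spanning decorated path, with the same ends as $P$, in which the vertices of $Z$ are free. If $F$ is not bipartite, there are such decorated paths of both parities.
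\end{lemma}

\proof In this proof, piece means component of $G-O-V(P)$. Every vertex of $P$ sends at most two edges to pieces.

\medskip\noindent
{\em Step 1: attaching pieces.} Let $A$ be empty, or a subpath of $P$ with at most one vertex in $Z$. Let $\mathcal K$ be a family of pieces, each with at most one neighbour in $A$, and put $U=V(P)\setminus(V(A)\cup Z)$.

{\em We claim that the pieces in $\mathcal K$, with at most one exception, can be covered by disjoint good even cacti attached at distinct vertices of $U$. If there is an exception, then $A$ avoids $Z$, and the exceptional piece can be covered by a good even cactus attached at a vertex of $A$.}

Let $d$ be the number of edges from pieces in $\mathcal K$ to $O\cup(Z\setminus V(A))$. By (i)--(iii) we have $d\leq 3$, and $d\leq 1$ if $A$ meets $Z$. Moreover, no piece is incident with three of these edges.

Suppose first that some $u\in U$ sends two edges to $K\in\mathcal K$. Then $u$ is adjacent to no other piece. If another neighbour of $K$ sends only one edge to $K$, we use (b) at $u$. Otherwise no neighbour of $K$ is in $O\cup Z$. So two of them are in $U$, neither of these is adjacent to another piece, and we use (c) at these two.

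For each remaining piece of $\mathcal K$, only a neighbour in $A$ can send two edges to it, so (b) applies at each of its neighbours. It suffices to match these pieces to neighbours in $U$. Any $j$ of them send at least $2j-d$ edges to $U$, and so have at least $j-\lfloor d/2\rfloor$ neighbours in $U$. By the defect form of Hall's theorem, a maximum matching omits at most one piece, and none if $d\leq 1$.

Any $j\geq 1$ of these pieces that have no neighbour in $A$ send at least $\max\{1,3j-d\}\geq 2j-1$ edges to $U$. So the pieces with no neighbour in $A$ can all be matched. Augmenting paths extend this matching to a maximum one. An omitted piece then has a neighbour in $A$, and the claim follows.

Taking $A$ empty and $\mathcal K$ the family of all pieces, we obtain a decorated path on $P$ itself. It remains to find one of the other parity when $F$ is not bipartite.

\medskip\noindent
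{\em Step 2: a shortest odd ear.} An {\em ear} is either an edge of $F-E(P)$ with both ends on $P$, or the path of a decorated path as in (a), for a piece and two of its neighbours on $P$. An ear is {\em odd} if it forms an odd cycle with the subpath of $P$ between its ends.

Colour $P$ properly with two colours. Suppose that a piece $K$ has neighbours $p,q$ on $P$ and contains no odd ear from $p$ to $q$. By (a), the colours of $p$ and $q$ extend to a proper colouring of $G[K\cup\{p,q\}]-pq$. Since $K$ is connected, the extensions for two pairs of neighbours with a common vertex agree on $K$. Every piece has at least two neighbours on $P$ and $F$ is not bipartite, so there is an odd ear.

Choose an odd ear $Q$ for which the subpath $A$ of $P$ between its ends $p$ and $q$ is shortest. Let $K_0$ be the piece that contains the inner vertices of $Q$, or $K_0=\emptyset$ if $Q$ is an edge. Let $A^\circ=V(A)\setminus\{p,q\}$. Let $X$ be the union of $A^\circ$ and all pieces that have at least two neighbours in $A$, at least one of them in $A^\circ$. If $X$ is nonempty, it is connected. Put
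$$H=G[X\cup\{p,q\}]-pq.$$

By the choice of $Q$, the colouring of $A$ extends properly to $H$. Here, for a piece with three neighbours in $A$, we use the two pairs that contain the middle neighbour. Since $Q$ is odd, it follows that $K_0$ is not part of $H$. So a nonempty $K_0$ has its third neighbour outside $A$. In case (iii) this gives $A\neq P$, because no edge of $F$ joins the ends of $P$ and no piece is adjacent to $O$. Thus $A$ contains at most one vertex of $Z$ in all cases.

The set $R_0=O\cup(V(P)\setminus V(A))$ is connected, and is adjacent to both $p$ and $q$. Let $\mathcal K$ be the family of pieces other than $K_0$ that are not in $H$. Each of them has a neighbour in $R_0$, so the union $R$ of $R_0$ and these pieces is connected. Note that $V(G)$ is the disjoint union of $V(H)$, $K_0$ and $R$, and that no edge joins $X$ to $K_0$.

We claim that every $K_1\in\mathcal K$ has at most one neighbour in $A$. Otherwise the neighbours of $K_1$ are $p$, $q$ and a vertex of $R_0$. If one of $A$ and $Q$ is an edge, then the other one, a path through $K_1$ and a path through $R_0$ contradict (\ref{minimal}). So $X$ and $K_0$ are nonempty. By 3-connectivity $X$ has a neighbour in $R$, and this neighbour is not in $K_1$. Now each of $X,K_0,K_1$ is adjacent to $p$, to $q$ and to the connected set $R\setminus K_1$. This gives a $K_{3,3}$-minor, a contradiction.

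\medskip\noindent
{\em Step 3: changing the parity.} Apply Step 1 to $A$ and $\mathcal K$. If $A$ meets $Z$, let $z$ be their common vertex. If there is an exceptional piece, let $z$ be its neighbour in $A$. These two events exclude each other, and if neither occurs, let $z=p$. In every case $z$ has a neighbour in $R$.

We show that $V(H)$ is covered by two disjoint good even cacti attached at $p$ and $q$, such that $z$ is good, and such that the cactus at $z$ is trivial if $z\in\{p,q\}$. This is obvious if $X=\emptyset$, so let $X\neq\emptyset$. Let $H'$ be $H$ together with an edge $pq$ drawn along $Q$. The connected set $R$ lies in one face of $H'$, which we take as the outer face. Then $p$, $q$ and $z$ are outer. We check the other hypotheses of Lemma \ref{tworoots}.
\begin{itemize}
\item $H'$ is 2-connected. Indeed, a component of $H'-c$ that misses the cycle $A+pq$ would lie in a single piece, and would have at most two neighbours in $G$.
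\item $H'$ is sound. Indeed, if $|S|\leq 2$, a component of $H'-S$ without an outer vertex would lie in $X$ and have no neighbour in $R$. It would be a component of $G-S$ that misses $R$.
\item The edge $pq$ is outer. Otherwise it would be a chord of the outer cycle, and $X$ would be disconnected.
\end{itemize}
Lemma \ref{tworoots} gives the two cacti. They are even, because they do not use $pq$ and $H$ is bipartite.

Now replace $A$ in $P$ by $Q$, together with the cacti that decorate $Q$. Attach the two cacti just found at $p$ and $q$, and add the cacti from Step 1. The exceptional one, if any, is added at $z$. The result is a spanning decorated path of $F$ in which the vertices of $Z$ are free. Since $Q$ is odd, its parity differs from that of $P$. \qed

A {\em port} of an induced subgraph $B$ of $G$ is a vertex of $B$ that has a neighbour outside $B$.

\begin{lemma}\label{block}
Let $B$ be a 2-connected induced subgraph of $G$ such that $G-V(B)$ is nonempty and connected, and let $s$ be a port of $B$. Suppose that all pieces with fewer than $|V(B)|-1$ vertices are tame.
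\begin{itemize}
\item[(i)] If at most four edges join $B-s$ to $G-V(B)$, then $B$ has a spanning good even cactus in which $s$ is good.
\item[(ii)] If $B$ has at most three ports and $t\neq s$ is one of them, then $B$ has a spanning good even cactus in which $s$ and $t$ are good.
\end{itemize}
\end{lemma}

\proof Draw $G$ with a vertex of $G-V(B)$ on the outer face. Then $B$ is sound, and its ports lie on its outer cycle $s,x_1,\ldots,x_2,s$. By 3-connectivity there are at least three ports.

{\em Case 1: $B-s$ is bipartite.} In (i) put $t=x_2$. In (ii) choose the direction of the outer cycle so that the third port precedes $t$ on the path $x_1,\ldots,x_2$. In both cases $t\neq x_1$, and no port comes after $t$.

By (\ref{ends}), a component of $B-\{s,c\}$ that avoids $x_1$ and $t$ meets this path only after $t$. It would contain no port, contrary to 3-connectivity. So $(B-s;x_1,x_1,t)$ is a tripod. By Lemma \ref{tripod}, $B-s$ has a spanning good cactus in which $x_1$ and $t$ are good. This cactus is even, and we add the edge $sx_1$.

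{\em Case 2: $B-s$ is not bipartite.} We choose a cycle $C$ through $s$ by Theorem \ref{tel}. In (ii) we prescribe an outer edge at each of the three ports.

In (i) let $\ell_1,\ldots,\ell_m$ be the ports other than $s$, in order from $x_1$ to $x_2$, so that $2\leq m\leq 4$. If $m=3$, we choose the direction so that only one edge leaves $B$ at $\ell_3$. We prescribe $sx_2$ and an outer edge at $\ell_1$. As the third edge we prescribe an outer edge at $\ell_2$ if $m\leq 3$, and at $\ell_3$ if $m=4$.

At most two ports are not on $C$, and exactly one edge leaves $B$ at each of them. The component of $B-V(C)$ containing such a port has just two neighbours on $C$, namely the nearest vertices of $C$ in the two directions along the outer cycle. By the choice of the prescribed edges, this component is not adjacent to $s$ and contains no second port.

In both (i) and (ii), every component $K$ of $B-V(C)$ therefore has at most three neighbours in $G$, and $K\cup N(K)\neq V(G)$. By 3-connectivity it has exactly three. Each of them sends at most two edges to $K$, so $K$ is a piece, and it is tame by assumption. Since $s$ is a port, it sends at most one edge to these pieces.

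Apply Lemma \ref{switch} with $P=C-s$ and $O=V(G-V(B))\cup\{s\}$. In (i) we take $Z=\emptyset$ and have $k\leq 3$. In (ii) we take $Z=\{t\}$ and have $k\leq 1$; note that $t$ has degree at most 3 in $B$. We obtain a spanning decorated path of $B-s$ of even length. Joining $s$ to both of its ends gives the required cactus. \qed

\begin{lemma}\label{tame}
Every piece is tame.
\end{lemma}

\proof We use induction on the size of the piece $K$. Let $u,v,w$ be its neighbours, and let $K^*$ be another component of $G-\{u,v,w\}$. Every component of $G-\{u,v,w\}$ is adjacent to all three vertices.

To prove (a), let $B$ be $G[K\cup\{u,v\}]$ with the edge $uv$ added if it is absent. It is 2-connected, since $G-w$ is. Contract $K^*$ to a vertex, and draw $uv$ along the path through this vertex. As that vertex is adjacent to $w$, we get a drawing of $B$ in which $uv$ and the neighbours of $w$ in $K$ are outer. There are at most two such neighbours, so Theorem \ref{tel} gives a cycle $C$ through them and through $uv$. The components of $B-V(C)$ are smaller pieces with all their neighbours on $C$. Now (a) follows from Lemma \ref{switch} with $P=C-uv$, $Z=\{u,v\}$ and $O=V(G)\setminus V(B)$.

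To prove (b) and (c), let $Y=G[K\cup\{u\}]$, and note that $u$ is not a cutvertex of $Y$. If an end block of $Y$ does not contain $u$, then after its cutvertex is removed it is adjacent to both $v$ and $w$, by 3-connectivity. Two such sets and $K^*$ would each be adjacent to $v$, to $w$ and to the rest of $Y$, giving a $K_{3,3}$-minor.

So the blocks of $Y$ form a chain $B_1,\ldots,B_m$ with $u\in V(B_1)$. Let $c_0=u$, and let $c_i$ be the common vertex of $B_i$ and $B_{i+1}$. Both $v$ and $w$ have a neighbour in $B_m-c_{m-1}$. Each graph $G-V(B_i)$ is connected, so Lemma \ref{block} applies to every $B_i$ that is not an edge.

Suppose first that every $B_i$ with $i<m$ has at most three ports. Apply Lemma \ref{block}(ii) to these blocks with $s=c_{i-1}$ and $t=c_i$, and apply Lemma \ref{block}(i) to $B_m$ with $s=c_{m-1}$. Blocks that are edges are kept as they are. The union is a spanning good even cactus of $Y$ in which $u$ is good. This gives (b), and also (c) with the trivial cactus at $v$.

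Otherwise some $B_i$ with $i<m$ has two ports other than $c_{i-1}$ and $c_i$. Their edges to $\{v,w\}$, and two edges at $B_m-c_{m-1}$, account for all the edges from $K$ to $\{v,w\}$, of which there are at most four. So the hypothesis of (b) fails, and only (c) is to be proved.

The vertex $c_i$ has at least two neighbours in $B_i$. Hence $K'=V(B_{i+1}\cup\cdots\cup B_m)\setminus\{c_i\}$ is a smaller piece with neighbours $c_i,v,w$, and $w$ sends only one edge to it. By (b), $K'\cup\{v\}$ is spanned by a good even cactus in which $v$ is good. The blocks $B_1,\ldots,B_{i-1}$ have only two ports, so they are edges. At most four edges join $B_i-c_{i-1}$ to $G-V(B_i)$. Thus Lemma \ref{block}(i) gives a spanning good even cactus of $B_1\cup\cdots\cup B_i$ in which $u$ is good, and (c) follows. \qed

\begin{theorem}\label{four}
Every 3-connected planar graph of maximum degree at most 4 has a spanning good even cactus, and is therefore prism-hamiltonian.
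\end{theorem}

\proof Let $rs$ be an edge of $G$. By Lemmas \ref{tame} and \ref{block}(i), $G-r$ has a spanning good even cactus in which $s$ is good. Add the edge $rs$ and apply Lemma \ref{glue}. \qed

\section{Concluding remarks}

Theorems \ref{seven} and \ref{four} leave two values of the maximum degree undecided, and neither proof covers them as it stands. In a filling of a triangulation on $N$ vertices with $k$ blocked vertices, the degrees of these $N$ vertices sum to at least $6N-12+9k$. So maximum degree 6 allows one blocked vertex, while Lemma \ref{count} needs five. On the other side, Step 1 of Lemma \ref{switch} relies on each vertex of the path being adjacent to at most two pieces. We expect that 7 is the true threshold.

\begin{problem}
Is every 3-connected planar graph of maximum degree at most 6 prism-hamiltonian?
\end{problem}

The bound in Theorem \ref{lower} allows the loss of one vertex in each 5-cycle of a spanning cactus. In Theorem \ref{upper} almost all vertices lie in chains of 5-cycles, but the loss is forced in only one of the three chains at each blocked vertex. This accounts for the factor 3 between $1/8$ and $1/24$.

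\begin{problem}
Is the shortness coefficient of prisms over 3-connected planar graphs equal to $23/24$?
\end{problem}

\end{document}
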